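\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{example}{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ori}{or}

\title[Chern classes of Bagnera--de Franchis manifolds]{The exact orders of the Chern classes of Bagnera--de Franchis manifolds, and Severi's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $m$ and $k$ we find the largest order of the $k$-th Chern class of a Bagnera--de Franchis manifold with group $\ZZ/m$, in integral cohomology and, for $k\ge2$, in the Chow ring. We also find the largest order of the tangent bundle in topological $K$-theory.

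Catanese's theorem that these tangent bundles are topologically trivial holds exactly when $m$ is squarefree. In that case we extend it to all groups of order $m$.

We classify the threefolds whose Chern classes vanish in the Chow ring. We show that every finite group occurs among the counterexamples to Severi's question, and that being a counterexample is not invariant under deformation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and history of the problem}

Must a projective manifold whose Chern classes vanish in the Chow ring be an Abelian variety? This question goes back to Severi (1951). By Yau's theorem \cite{yau}, \cite[p.~116]{kob}, a compact K\"ahler manifold with $c_1=c_2=0$ in real cohomology is a quotient $X=T/G$ of a complex torus by a finite group acting freely and containing no translations. If $G\neq1$, then $X$ is called a \emph{hyperelliptic manifold} with group $G$, and a \emph{Bagnera--de Franchis} (BdF) \emph{manifold} if $G$ is cyclic. We say \emph{variety} when $X$ is projective. The Chern classes of $X$ are torsion, and the problem is to compute them.

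The main theorem of Catanese \cite{cat} has three parts. The first states that the tangent bundle $\Theta_X$ of a BdF manifold is always topologically trivial. The second answers Severi's question negatively, by a threefold with group $\ZZ/2$. The third gives a manifold with group $(\ZZ/2)^2$ and nonzero integral $c_1$. The first part needs a correction.

\begin{example}
Let $E$ be an elliptic curve, $e$ a primitive vector of its lattice, and $E_i=\CC/\ZZ[i]$. On $T=E\times E\times E_i$ put
$$g(z_1,z_2,z_3)=(z_2,\ z_1+e/2,\ iz_3).$$
Then $g^2(z)=(z_1+e/2,z_2+e/2,-z_3)$, so $G=\langle g\rangle\cong\ZZ/4$ acts freely, without translations. Let $\gamma\in\pi_1(T/G)$ be given by the same formula, and let $\ell$ be the translation by $(e,0,0)$. Since $\gamma^4=\ell\cdot\gamma\ell\gamma^{-1}$, the class of $\gamma^2\ell^{-1}$ in $H_1(T/G,\ZZ)$ is torsion. The determinant of the holonomy takes the value $-1$ on it. Hence $c_1(T/G)\ne0$ in $H^2(T/G,\ZZ)$.
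\end{example}

The proof in \cite[\S2]{cat} uses a normal form with a condition $\langle\beta_1\rangle\cap\mathcal T_1=0$. This condition is sufficient for freeness but not necessary, and it fails in the example. (Compare the description of the Albanese fibres in \cite{bdn}.)

Our first theorem gives the optimal statements.

\begin{main}\label{A}
Let $m\ge2$. Let $r$ be the product of the primes dividing $m$, and $m_2$ the largest power of $2$ dividing $m$.

\textup{(a)} For every hyperelliptic manifold $X$ with group of order $m$, the sum of $m/r$ copies of $\Theta_X$ is topologically trivial. If the group is cyclic and $8\mid m$, then $m/(2r)$ copies suffice. For cyclic groups these numbers are the least possible. In particular, all hyperelliptic (or all BdF) manifolds with group of order $m$ have topologically trivial tangent bundle if and only if $m$ is squarefree.

\textup{(b)} Let $k\geq1$. For every BdF manifold with group $\ZZ/m$, the order of $c_k(X)\in H^{2k}(X,\ZZ)$ divides
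$$\frac{\delta\, m}{\gcd\big(m,\ r^k\,(2k)!/k!\big)},$$
where $\delta=2$ if $k=1$ and $m_2=4$, and $\delta=1$ otherwise.

\textup{(c)} Let $k\ge2$. For every BdF variety with group $\ZZ/m$, the order of $c_k(X)\in\CH^k(X)$ divides
$$\frac{\delta' m}{\gcd\big(m,\ 2r\cdot\lcm(1,\dots,k)\big)},$$
where $\delta'=2$ if $m_2=4k$, and $\delta'=1$ otherwise.

For all $m$ and $k$, the bounds in \textup{(b)} and \textup{(c)} are attained by BdF varieties.
\end{main}

So no Chern class vanishes on all BdF manifolds. If $m=p^a$ is odd, the integral classes vanish for $k\ge a$, whereas the Chow classes can be nonzero up to $k=p^{a-1}-1$. Part (c) comes from Theorem \ref{chow}, which treats all finite groups.

Our second theorem concerns the classification problems raised in \cite{cat}. Call a projective manifold \emph{Chern trivial} if all its Chern classes of positive degree vanish in the Chow ring.

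\begin{main}\label{B}
\textup{(a)} Every finite group $G\ne1$ is the group of a Chern trivial hyperelliptic variety with topologically trivial tangent bundle.

\textup{(b)} A smooth projective threefold is Chern trivial if and only if it is Abelian, or hyperelliptic with trivial canonical bundle.

\textup{(c)} All BdF varieties with group $\ZZ/m$ and trivial canonical bundle are Chern trivial if and only if $m/r$ divides $6$.

\textup{(d)} There is a smooth family $X_\tau$, $\operatorname{Im}\tau>0$, of BdF varieties with group $\ZZ/25$, trivial canonical bundle and topologically trivial tangent bundle, with the following property. For a dense set of $\tau$ the variety $X_\tau$ is Chern trivial, but $c_3(X_\tau)\neq0$ in $\CH^3(X_\tau)$ whenever $j(\tau)$ is transcendental.

\textup{(e)} There is a Chern trivial hyperelliptic variety whose tangent bundle is not topologically trivial.
\end{main}

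By (d), no deformation invariant can characterize the counterexamples to Severi's question.

Let us recall the earlier work. Thorpe \cite{thorpe} studied the parallelizability of real flat manifolds. Vasquez \cite{vasquez} showed that their characteristic classes vanish above a degree depending only on $G$, and Cliff and Weiss \cite{cw} bounded this degree using induced lattices. Our test spaces in Section 1 are built on these lattices. G\k{a}sior and Lutowski \cite{gl} proved that the integral $c_k(X)$ vanishes for $k$ larger than a complex Vasquez invariant, which is at least $p^{a-1}/2$ for $G=\ZZ/p^a$.

Detecting torsion classes by degenerating to a Tate curve is an idea of Gabber, see \cite{ct}. That torsion cycles can die under specialization was shown by Schoen \cite{schoen} and by Rosenschon and Srinivas \cite{rs}. The class in Lemma \ref{norm} is the multiplicative transfer of Fulton and MacPherson \cite{fm}. The form $\ori$ in Section 3 is the classical cyclic orientation cocycle, cf.\ \cite{igusa}.

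\section{Free actions on complex tori}

Let a finite group $G$ act freely on a complex torus $T$. From now on we allow translations, unless $T/G$ is said to be hyperelliptic with group $G$.

A representation of $G$ defines a flat bundle on $T/G$, which we denote by the same letter. The tangent bundle comes from the linear part $V$ of the action, and $V\oplus\overline V$ is defined over $\QQ$. Classes in $H^*(BG,\ZZ)$ pull back to $T/G$. When $T$ is projective, so do classes in Totaro's ring $\CH^*(BG)$ \cite{totaro}. Induction and transfer correspond to push-forward along $f\colon T/H\to T/G$.

We write $K$ for topological $K$-theory and $K_0$ for the algebraic Grothendieck group. On a complex $n$-fold, a stably trivial complex bundle of rank at least $n$ is topologically trivial.

\begin{lemma}\label{sylow}
Let $\xi$ be a class on $T/G$, in $H^*(\ ,\ZZ)$, $K$, $\CH^*$ or $K_0$, which vanishes on $T$. Then $\xi$ is torsion. The $p$-part of its order is the order of its pull-back to $T/G_p$, where $G_p$ is a Sylow $p$-subgroup.
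\end{lemma}

\begin{proof}
We have $f_*f^*\xi=\xi\cdot f_*1$, and $f_*1-[G:H]$ is nilpotent. So $\ker f^*$ is killed by a power of $[G:H]$. Apply this to $1\le G$, to $1\le G_p$ and to $G_p\le G$.
\end{proof}

\begin{lemma}\label{prime}
If $C\le G$ has prime order $p$, every character of $C$ defines an element of $\Pic^0(T/C)$.
\end{lemma}

\begin{proof}
Write $T=V/\Lambda$, lift a generator to $\gamma(v)=Av+b$, and put $N=1+A+\dots+A^{p-1}$. Then $\gamma^p$ is the translation by $Nb\in\Lambda$. If $Nb\in N\Lambda$, another lift has order $p$, hence a fixed point, which is impossible. As $pNb=N(Nb)$, the point $Nb$ has order $p$ in the complex torus $T_0=NV/N\Lambda$.

The map $N\colon T\to T_0$ is equivariant if $C$ acts on $T_0$ by translation by $Nb$. So our line bundle is the pull-back of a torsion line bundle on the complex torus $T_0/C$.
\end{proof}

Let $r$ be the product of the primes dividing $|G|$. For each subgroup $C$ of prime order fix a faithful character $\lambda_C\colon C\to\mu_r$. For a commutative group $A$ containing $\mu_r$, put
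$$A_G=\prod_C\{\varphi\colon G\to A\mid \varphi(cg)=\lambda_C(c)\varphi(g)\text{ for }c\in C,\ g\in G\}.$$
The group $G$ acts by $(h\varphi)(g)=\varphi(gh)$. The action is free, since no element of prime order has a fixed point. We use three cases:
\begin{itemize}
\item $Y=(\CC^*)_G$, the complement of the coordinate hyperplanes in the representation $W=\bigoplus_C\Ind_C^G\lambda_C$;
\item its equivariant deformation retract $(S^1)_G$;
\item the Abelian variety $T_E=E_G$, where $E$ is an elliptic curve with an embedding $\mu_r\to E$.
\end{itemize}

\begin{lemma}\label{univ}
There are continuous $G$-maps $T\to Y\to T_E$.
\end{lemma}

\begin{proof}
By Lemma \ref{prime} there are continuous functions $\varphi_C\colon T\to\CC^*$ with $\varphi_C(cz)=\lambda_C(c)\varphi_C(z)$. Send $z$ to $(g\mapsto\varphi_C(gz))_C$. For the second map, extend $\mu_r\to E$ to a continuous homomorphism $\CC^*\to E$.
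\end{proof}

Call a virtual representation \emph{admissible} if it is an integral combination of tangent representations of linear actions of $G$ on Abelian varieties.

\begin{lemma}\label{realize}
Let $T$ be projective, $G\ne1$, and $w$ admissible. There is a hyperelliptic variety $X$ with group $G$, and a morphism $\pi\colon X\to T/G$ having a section, such that $[\Theta_X]-\dim X=\pi^*(w-\dim w)$ in $K_0(X)$.
\end{lemma}

\begin{proof}
Write $w-V=\sum n_iW_i$, where $W_i$ is the tangent representation of a linear action on an Abelian variety $B_i$. We include the regular representation among the $W_i$. By Lemma \ref{sylow}, some $N>0$ kills all the classes $W_i-\dim W_i$ in $K_0(T/G)$. Choose positive $n_i'\equiv n_i\pmod N$ and take $X=(T\times\prod B_i^{n_i'})/G$.
\end{proof}

\section{Flat bundles in the Chow ring}

In this section $T$ is projective. Since $\Pic^0$ is divisible, we have on every projective manifold:
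\begin{equation}\label{div}
\text{the product of a class in $\Pic^0$ with a torsion class is zero.}
\end{equation}
Write $e(\ )$ for the top Chern class. Let $I_G\subset\CH^*(BG)$ be the subgroup generated by the classes
$$\tr_H^G\big(\beta\cdot e(\Ind_C^H\lambda)\big),$$
where $C\le H\le G$, $C$ has prime order, $\lambda$ is a faithful character of $C$, and $\beta\in\CH^*(BH)$.

\begin{theorem}\label{chow}
Let $G$ be any finite group and $k\ge2$. Let $\alpha\in\CH^k(BG)$ be a polynomial in Chern classes of representations, and let $E$ have transcendental $j$-invariant. The following are equivalent:
\begin{enumerate}
\item $\alpha\in I_G$;
\item $\alpha$ vanishes on $T/G$ for every free action on an Abelian variety $T$;
\item $\alpha$ vanishes on $T_E/G$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{norm}
Let $H'<H\le G$ have index $d\ge2$, let $f\colon T/H'\to T/H$ be the covering, and let $L\in\Pic^0(T/H')$ be torsion. Then $c_d(f_*L)=0$.
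\end{lemma}

\begin{proof}
On $T$ the bundle $f_*L$ splits into $d$ torsion elements of $\Pic^0(T)$. By \eqref{div}, $c_d(f_*L)$ vanishes on $T$, so it is killed by $n=|H|$.

Choose $L_1\in\Pic^0(T/H')$ with $L_1^n=L$. Taking $n$-th powers gives a finite flat morphism of total spaces $f_*L_1\to f_*L$, which \'etale locally is $(u_i)\mapsto(u_i^n)$. It pulls back the zero section to $n^d$ times the zero section. Hence $c_d(f_*L)=n^dc_d(f_*L_1)$. This is zero, by the first paragraph applied to $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chow}]
(1)$\Rightarrow$(2). The generators of $I_G$ with $H\neq C$ vanish by Lemmas \ref{prime} and \ref{norm}. Those of degree $k$ with $H=C$ are transfers of multiples of $c_1(\lambda)^k$, which vanish by Lemma \ref{prime} and \eqref{div}.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). We first show that $\alpha$ vanishes on $Y/G$. The Tate curve gives a smooth quasi-projective group scheme $\mathcal E$ over $\overline\QQ[[s]]$, containing $\mu_r$. Its special fibre is $\mathbb G_m$, and its generic fibre is an elliptic curve with nonconstant $j$-invariant \cite[VII]{dr}. The quotient $\mathcal X=\mathcal E_G/G$ is smooth over $\overline\QQ[[s]]$, with special fibre $Y/G$. All representations of $G$ are defined over $\overline\QQ$, so $\alpha$ defines a class on $\mathcal X$.

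The pair $(E,\mu_r)$ is defined over $\mathbb K=\overline{\QQ(j(E))}$. Chow groups inject under extensions of algebraically closed fields, so (3) holds over $\mathbb K$. The modular curve $Y_1(r)$ is irreducible over $\overline\QQ$. Hence some $\overline\QQ$-embedding of $\mathbb K$ in an algebraic closure of $\overline\QQ((s))$ carries $(E,\mu_r)$ to the Tate curve with its $\mu_r$. So $\alpha$ vanishes on the generic fibre of $\mathcal X$ after a finite base change. The specialization homomorphism \cite[\S20.3]{fulton} now shows that $\alpha=0$ on $Y/G$.

Let $U$ be an open subset of a representation, on which $G$ acts freely, with complement of codimension greater than $k$. Then $\CH^k(BG)=\CH^k((W\times U)/G)$, and $\alpha$ vanishes on the open subset $(Y\times U)/G$. So $\alpha$ is a combination of classes of subvarieties $Z$ supported on the coordinate hyperplanes.

Take a component of the preimage of $Z$ in $W\times U$. Let $S\neq\emptyset$ be the set of coordinates vanishing on it, $W_S\subset W$ their zero locus, and $H$ the stabilizer of $S$. Then $Z$ is the birational image of a subvariety of $(W_S\times U)/H$. Therefore
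$$[Z]=\tr_H^G\big(\beta\cdot e(W/W_S)\big)\quad\text{for some }\beta\in\CH^*(BH).$$
An $H$-orbit in $S$ gives a direct summand $\Ind_{C}^H\lambda$ of $W/W_S$, where $C$ is trivial or of prime order and $\lambda$ is faithful. If $C$ is trivial, the summand has a nonzero invariant vector, so $[Z]=0$. Otherwise $[Z]\in I_G$.
\end{proof}

For a cyclic group we fix a faithful character $\chi$ and write $x=c_1(\chi)$.

\begin{corollary}\label{chowcyc}
Let $k\ge2$.

\textup{(1)} If $G=\ZZ/p^a$, the order of $x^k\in\CH^k(T/G)$ divides
$$p^a/\gcd\big(p^a,\ p\cdot\lcm(1,\dots,k)\big).$$
Equality holds for $T=T_E$ with $j(E)$ transcendental.

\textup{(2)} If $G=(\ZZ/2)^2$, every product of $k$ first Chern classes of characters vanishes in $\CH^k(T/G)$.
\end{corollary}

\begin{proof}
(1) We have $\CH^*(BG)=\ZZ[x]/(p^ax)$, and similarly for subgroups. If $[H:C]=p^i$, then $e(\Ind_C^H\lambda)$ is a unit multiple of $x^{p^i}$, and $\tr_H^Gx^k=p^{a-1-i}x^k$. So in degree $k$ the group $I_G$ is generated by the classes $p^{a-1-i}x^k$ with $p^i\le k$ and $i\le a-1$.

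(2) Let $x_1,x_2,x_1+x_2$ be the classes of the nontrivial characters. Taking $H=G$, we see that $I_G$ contains all multiples of $x_1x_2$, $x_1(x_1+x_2)$ and $x_2(x_1+x_2)$. These three classes span the quadratic forms.
\end{proof}

\section{Flat bundles in integral cohomology}

The aim of this section is the following analogue of Corollary \ref{chowcyc}(1).

\begin{theorem}\label{integral}
Let $G=\ZZ/p^a$ and $k\ge1$. The order of $x^k\in H^{2k}(T/G,\ZZ)$ divides
$$p^a\Big/\gcd\Big(p^a,\ p^k\,\frac{(2k-1)!}{(k-1)!}\Big),$$
with equality for $T=T_E$.
\end{theorem}

The case $a=1$ is Lemma \ref{prime}, so let $q=p^{a-1}>1$ and $Q=\ZZ/q$. Let $e_i$, $i\in Q$, be the basis of the group ring $\ZZ Q$, and let $\Omega$ be the augmentation ideal. The cocycle $h\mapsto e_h-e_0$ defines a generator $\varepsilon$ of $H^1(Q,\Omega)\cong\ZZ/q$. Let $o_n$ be the order of $\varepsilon^n\in H^n(Q,\bigwedge^n\Omega)$ for $n\geq1$, and put $o_0=q$. Clearly $o_{n+1}\mid o_n$.

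\begin{proposition}\label{wedge}
For $j\ge0$ we have $o_{2j+1}=q/\gcd\big(q,(2j+1)!/j!\big)$.
\end{proposition}

\begin{proof}
If $2j+1\ge q$, then $\bigwedge^{2j+1}\Omega=0$ and one of $j+1,\dots,2j+1$ is a multiple of $q$. So assume $2j+1<q$.

The standard isomorphism from $H^2(Q,-)$ to invariants modulo norms sends a cocycle $c$ to $\sum_ic(i,1)$. It sends $\varepsilon^2$ to
$$\theta=\sum_i(e_i-e_0)\wedge(e_{i+1}-e_i)=\sum_ie_i\wedge e_{i+1}.$$
So $\varepsilon^2$ is the product of $\theta$ with a generator of $H^2(Q,\ZZ)$. By periodicity, $o_{2j+1}$ is the order of $\varepsilon\theta^j\in H^1(Q,\bigwedge^{2j+1}\Omega)$.

\smallskip\noindent\emph{Lower bound.} Define a linear form $\ori$ on $\bigwedge^{2j+1}\ZZ Q$ by
$$\ori(e_{i_0}\wedge\dots\wedge e_{i_{2j}})=1\qquad(0\le i_0<\dots<i_{2j}<q).$$
It vanishes on $\bigwedge^{2j+1}\Omega$, which is spanned by alternating sums of $2j+2$ of these basis vectors. The group $Q$ permutes the basis vectors without signs, because cycles of odd length are even. The stabilizers have order dividing $2j+1$. Thus $q\mid(2j+1)\ori(z)$ for every invariant $z$.

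Suppose that $c\,\varepsilon\theta^j=0$. Then $c\,e_0\wedge\theta^j$ differs from an invariant element by an element of $\bigwedge^{2j+1}\Omega$. Counting the sets of $j$ disjoint pairs $\{i,i+1\}$ in $\{1,\dots,q-1\}$, we get
$$\ori(e_0\wedge\theta^j)=j!\binom{q-1-j}{j}\equiv\pm\frac{(2j)!}{j!}\pmod q.$$
Hence $q$ divides $c\,(2j+1)!/j!$.

\smallskip\noindent\emph{Upper bound.} For $\beta\in\bigwedge^2\Omega$, the divided power $\beta^{[n]}=\beta^n/n!$ lies in $\bigwedge^{2n}\Omega$. For $H\le Q$, let $\Omega_H\subset\Omega$ be its augmentation ideal, let $d_H=[Q:H]$, and put
$$\theta_H=\sum_{h\in H}e_h\wedge e_{h+d_H}\in\textstyle\bigwedge^2\Omega_H.$$
Let $\nu(H,n)$ be the number of $i\ge1$ with $p^i\le|H|$ and $2(n\bmod p^i)+1<p^i$. It depends only on $n$ modulo $|H|$.

\smallskip\noindent\textbf{Claim.} \emph{For $H\le H_1\le Q$ and $n\ge0$, the class $\varepsilon\theta_{H_1}^{[n]}\in H^1(H,\bigwedge^{2n+1}\Omega)$ is killed by $p^{\nu(H,n)}$.}

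\smallskip
We use induction on $|H|$, the case $H=1$ being trivial. If $2(n\bmod|H|)+1<|H|$, then $\nu$ drops by one on the subgroup of index $p$, and we conclude by restriction and transfer.

Suppose that $2(n\bmod|H|)+1\ge|H|$. We have $\theta_{H_1}=\theta_H+\sum_{h\in H}h\beta$, where
$$\beta=\sum_{0\le s<[H_1:H]}e_{sd_{H_1}}\wedge e_{(s+1)d_{H_1}}-e_0\wedge e_{d_H}.$$
This is a closed polygon, so $\beta\in\bigwedge^2\Omega$. Therefore
$$\theta_{H_1}^{[n]}=\sum_{l}\theta_H^{[n-|l|]}\,\beta_l,\qquad\beta_l=\prod_{h\in H}(h\beta)^{[l(h)]},$$
where $l$ runs over the functions $H\to\ZZ_{\ge0}$ with $|l|:=\sum l(h)\le n$. Group the terms into $H$-orbits. If $l$ has stabilizer $H'$, then $|H'|$ divides $|l|$, and the orbit contributes
$$\tr_{H'}^H\big(\varepsilon\theta_H^{[n-|l|]}\cdot\beta_l\big)$$
to our class. If $H'\ne H$, this is killed by $p^{\nu(H',n)}$, by induction applied to $H'\le H$; and $\nu(H',n)\le\nu(H,n)$. If $H'=H$, then $2(n-|l|)+1\ge|H|$. In this case $\varepsilon\theta_H^{[n-|l|]}$ comes from $\bigwedge^{2(n-|l|)+1}\Omega_H=0$. The Claim follows.

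Since $2j+1<q$, Legendre's formula gives
$$a-1-\nu(Q,j)=\sum_{i\ge1}\Big(\Big\lfloor\frac{2j+1}{p^i}\Big\rfloor-2\Big\lfloor\frac j{p^i}\Big\rfloor\Big)=v_p\Big(\frac{(2j+1)!}{j!^2}\Big).$$
As $\varepsilon\theta^j=j!\,\varepsilon\theta_Q^{[j]}$, the Claim gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
By Lemma \ref{univ} it suffices to compute the order of $x^k$ on $Y/G$. All cohomology is integral.

\smallskip\noindent\emph{Step 1: a circle bundle.} Identify $G$ with $\mu_{pq}$ by a character $\chi$ extending $\lambda_C$, and $Q$ with $\mu_q$. Writing $\varphi(w)=wP(w^p)$, we identify $Y$ with the set of polynomials $P$ of degree $<q$ with no zero in $\mu_q$.

The group $\CC^*\times Q$ acts on $Y$ by $P(z)\mapsto\zeta P(\omega z)$, and $G$ is the kernel of the character $(\zeta,\omega)\mapsto\omega\zeta^{-p}$. Let $U=Y/\CC^*$. Let $t,y\in H^2_Q(U)=H^2_{\CC^*\times Q}(Y)$ be the Chern classes of the characters $\zeta$ and $\omega$. Then $t$ pulls back to $x$, and the Gysin sequence gives
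\begin{equation}\label{gysin}
c\,x^k=0\iff c\,t^k\in(y-pt)\,H_Q^{2k-2}(U).
\end{equation}

\smallskip\noindent\emph{Step 2: a splitting.} The space $U$ is an algebraic torus, with $H^n(U)=\bigwedge^n\Omega$. Let $U_n\subset U$ be given by the polynomials of degree $\le n$. For $n<q$ it is the complement of $q$ hyperplanes in general position in $\mathbb P^n$. By Hattori's theorem \cite{hattori}, $H^i(U)\to H^i(U_n)$ is bijective for $i\le n$, and $H^i(U_n)=0$ for $i>n$.

Consider the spectral sequence $H^s(Q,\bigwedge^n\Omega)\Rightarrow H_Q^{s+n}(U)$. It degenerates, as does that of each $U_n$. Indeed, by induction on the page, a differential landing in row $n$ is detected on $U_n$, where its source vanishes.

Let $F_n\subset H_Q^*(U)$ be the increasing multiplicative filtration for which $F_n/F_{n-1}$ is row $n$. Restriction $F_n\to H_Q^*(U_n)$ is bijective. So we have a decomposition of $\ZZ[y]$-modules
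$$H_Q^*(U)=\bigoplus_nA_n,\qquad A_n=F_n\cap\ker\big(H_Q^*(U)\to H_Q^*(U_{n-1})\big),$$
with $A_n\cong H^{*-n}(Q,\bigwedge^n\Omega)$.

The bundle $Y\to U$ is trivial, so $t\in F_1$. The class
$$t_n=t(t+y)\cdots(t+(n-1)y)\in F_n$$
is the Euler class of the space of polynomials of degree $<n$. Hence it vanishes on $U_{n-1}$, and $t_n\in A_n$. At the fixed point $P=z$ the class $t$ restricts to $-y$, so $t\in A_1$ corresponds to a unit multiple of $\varepsilon$. It follows that $t_n$ has order $o_n$ for $n\ge1$.

\smallskip\noindent\emph{Step 3: inverting $y$.} Let $\mathcal R=\bigoplus\mathcal R_n$ be the degree zero part of $H_Q^*(U)[1/y]$, decomposed as in Step 2. It is a commutative ring killed by $q$. Multiplication by $y$ on $H^s(Q,-)$ is surjective for $s\ge0$ and bijective for $s>0$. So the map $H_Q^{2l}(U)\to\mathcal R$, $h\mapsto h/y^l$, is injective on torsion and has image $\bigoplus_{n\le2l}\mathcal R_n$.

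Put $v=t/y$. As $t$ and $y$ are torsion, \eqref{gysin} becomes
$$c\,v^k=(1-pv)h\quad\text{for some }h\in\bigoplus_{n\le2k-2}\mathcal R_n.$$

The polynomials $u_n=u(u+1)\cdots(u+n-1)$ form a basis of $\ZZ[u]$, and $u_n(v)$ is an element of $\mathcal R_n$ of order $o_n$. Since $p$ is nilpotent, $1-pv$ is invertible in $\ZZ[v]$. Thus $h\in\ZZ[v]$, and $h$ is a combination of the $u_n(v)$ with $n\le2k-2$. Consequently $c\,x^k=0$ if and only if
$$c\,u^k\in(1-pu)\,\ZZ_{(p)}[u]_{\le2k-2}+\sum_{n\le2k-1}o_nu_n\ZZ_{(p)}.$$
By Gauss's lemma, the first summand consists of all polynomials in $\ZZ_{(p)}[u]_{\le2k-1}$ vanishing at $1/p$. Also $u_n(1/p)$ is $p^{-n}$ times a unit. Evaluating at $1/p$, the condition becomes
$$c\,p^{-k}\in o_{2k-1}\,p^{1-2k}\,\ZZ_{(p)},$$
that is, $o_{2k-1}\mid c\,p^{k-1}$. Now apply Proposition \ref{wedge} with $j=k-1$.
\end{proof}

\section{Tangent bundles and Chern classes of Bagnera--de Franchis manifolds}

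We begin with two remarks on $G=\ZZ/p^a$, where $p^a>2$.

First, $V\oplus\overline V$ is rational, so it contains all faithful characters equally often. Hence
\begin{equation}\label{count}
\text{the number of faithful characters in $V$ is a multiple of }\tfrac12p^{a-1}(p-1).
\end{equation}

Second, let $\Phi$ be a CM type, that is, a set of representatives of $(\ZZ/p^a)^*/\pm1$. The Abelian variety $B_\Phi=\CC^\Phi/\ZZ[e^{2\pi i/p^a}]$ has a linear $G$-action with tangent representation $W_\Phi=\bigoplus_{j\in\Phi}\chi^j$. Changing one element of $\Phi$, we see that $\chi^j-\chi^{-j}$ is admissible whenever $p\nmid j$.

\begin{proof}[Proof of Theorem \ref{A}\textup{(b)} and \textup{(c)}]
It suffices to treat $m=p^a$. For the upper bounds this follows from Lemma \ref{sylow}. For sharpness, take the product over $p$ of the examples and restrict to each factor.

The class $c_k(X)$ is an integer multiple of $x^k$. If $m=2$, it vanishes by Theorem \ref{integral} and Corollary \ref{chowcyc}. Let $m>2$, and let $j(E)$ be transcendental. Apply Lemma \ref{realize} to $T_E$ and $w=\chi-\chi^{-1}$. Since $c(w)=(1+x)/(1-x)$, we get a BdF variety with $c_k=2\pi^*x^k$, where $\pi^*$ is injective. For $p$ odd, Theorem \ref{integral} and Corollary \ref{chowcyc} now give the result.

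Let $p=2$. By \eqref{count}, $c(V)$ is congruent modulo $2$ to a power of $1+x^{2^{a-2}}$. If $2^{a-2}\nmid k$, then $c_k(X)$ is a multiple of $2x^k$. So the largest order is that of $2x^k$ on $T_E/G$, which is the stated one.

Suppose that $2^{a-2}\mid k$. In integral cohomology $x^k=0$ unless $a\ge2k$, which forces $(a,k)=(2,1)$. In the Chow ring, for $k\geq 2$, we have $x^k=0$ unless $k<2^{a-1}$, which forces $k=2^{a-2}$. In these two cases $x^k$ has largest order $2$, and $c_k(W_\Phi)$ is an odd multiple of $x^k$. Lemma \ref{realize} with $w=W_\Phi$ shows that the order $2$ is attained. This accounts for $\delta$ and $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\textup{(a)}]
We bound the order of $w=V-\dim V$ in $K(T/G)$. By Lemma \ref{sylow} we may assume that $G$ is a $p$-group. For $Z\le G$ let $J(Z)$ be the kernel of the map from the representation ring $R(Z)$ to $K(T/Z)$. It is an ideal, and induction sends $J(Z)$ into $J(G)$.

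For $Z$ cyclic, let $1_Z^*$ be the characteristic function of its set of generators. As in Artin's induction theorem, and because $w(1)=0$, there is an identity of class functions
\begin{equation}\label{artin}
|G|\,w=\sum_{Z\ne1\text{ cyclic}}\Ind_Z^G\big(|Z|\,1_Z^*\,w\big).
\end{equation}
Let $\chi$ be a faithful character of $Z$, and put $\psi=\chi^{|Z|/p}$. By Lemma \ref{prime} and transfer, $\psi$ has zero integral Chern class on $T/Z$. So $1-\psi\in J(Z)$, and
$$p\,1_Z^*=\sum_{i=0}^{p-1}(1-\psi^i)\in J(Z).$$
Thus $(|Z|/p)1_Z^*w\in J(Z)$ if $|Z|\ge p^2$. The same holds if $|Z|=p$, since then $1_Z^*w=w|_Z$ is a multiple of $1-\psi$. Dividing \eqref{artin} by $p$, we get $(|G|/p)w\in J(G)$.

Now let $G=\ZZ/2^a$ with $a\ge3$, and let $I\subset R(G)$ be the augmentation ideal. By \eqref{count}, $w\in2I+I^2$. We check that $(|Z|/4)1_Z^*w\in J(Z)$ for all $Z\neq1$.
\begin{itemize}
\item For $|Z|\ge8$ this follows from $2\cdot1_Z^*\in J(Z)$.
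\item For $|Z|=4$ use also $(\chi-1)^21_Z^*=-2\chi1_Z^*$.
\item For $|Z|=2$ we have $(\chi-1)^2=-2(\chi-1)$, so $w|_Z$ is a multiple of $2(\chi-1)$.
\end{itemize}
Hence $(|G|/4)w\in J(G)$.

The stated sums of copies of $\Theta_X$ are therefore stably trivial, hence trivial. Optimality follows from the case $k=1$ of part (b).
\end{proof}

\section{The counterexamples to Severi's question}

\begin{proof}[Proof of Theorem \ref{B}\textup{(a)}]
Apply Lemma \ref{realize} to $T_E$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(b)}]
Necessity follows from Yau's theorem. Conversely, let $X=T/G$ be a hyperelliptic threefold with $\det V=1$. By Uchida and Yoshihara \cite{uy}, $G$ is Abelian or dihedral of order $8$.

Suppose that $G$ is Abelian, so that $V$ is a sum of three characters. Every element has an eigenvalue $1$, so $G$ is the union of their kernels. If one character is trivial, $G$ is generated by some $\operatorname{diag}(1,\zeta,\zeta^{-1})$ with $\zeta+\zeta^{-1}$ rational. Then $G$ is cyclic of order $2$, $3$, $4$ or $6$. Otherwise $G$ is a union of three proper subgroups, which must have index $2$, and $G=(\ZZ/2)^2$. In all cases $c_2=c_3=0$, by Lemma \ref{sylow} and Corollary \ref{chowcyc}.

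Suppose that $G$ is dihedral, with rotation $\sigma$ of order $4$. By \cite[Theorem 0.1]{cd}, $V=\rho\oplus\det\rho$ with $\rho$ irreducible of dimension $2$. Moreover $T$ maps onto an elliptic curve $E'$ on which $\sigma$ acts as a translation of order $4$.

Now $\rho$ is induced from a character of $\langle\sigma\rangle$. The corresponding line bundle on $T/\langle\sigma\rangle$ is pulled back from $E'/\langle\sigma\rangle$, so it lies in $\Pic^0$. Lemma \ref{norm} gives $c_2(\rho)=0$. With $\eta=c_1(\rho)$ we have $2\eta=0$, so $c(X)=(1+\eta)^2=1+\eta^2$.

Let $H_1,H_2$ be the Klein four-subgroups of $G$, and let $s_i$ be the class of the character with kernel $H_i$. Then $s_1+s_2=\eta$. Writing $\rho=\Ind_{H_i}^G\psi_i$ and taking determinants, we get $\eta=s_i+\tr_{H_i}^Gc_1(\psi_i)$. Adding these two relations gives $\eta=\sum_i\tr_{H_i}^Gc_1(\psi_i)$. Therefore
$$\eta^2=\sum_i\tr_{H_i}^G\big(c_1(\psi_i)\cdot\eta|_{H_i}\big),$$
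which vanishes on $X$ by Corollary \ref{chowcyc}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(c)}]
Suppose that $m/r$ divides $6$. By Lemma \ref{sylow} and Corollary \ref{chowcyc}, only $c_2$ for a Sylow subgroup $\ZZ/9$ remains to be checked, and there $3x^2=0$. Write $V=\bigoplus\chi^{j}$. Then $\sum j\equiv0\pmod 9$, and $\sum j^2\equiv0\pmod3$ by \eqref{count}. Hence $2c_2=((\sum j)^2-\sum j^2)x^2=0$, and so $c_2=0$.

For the converse we use Lemma \ref{realize} on $T_E$, with $j(E)$ transcendental. Some $p^a$ exactly dividing $m$ has $p^{a-1}>3$. If $p$ is odd, take
$$w=2(\chi-\chi^{-1})-(\chi^2-\chi^{-2}).$$
Then $c_1(w)=0$ and $c_3(w)=-4x^3\ne0$. If $p=2$, take $w=W_\Phi-n(\chi-\chi^{-1})$ with $2n=\sum_{j\in\Phi}j$. Then $c_1(w)=0$, and $c_{2^{a-2}}(w)$ is an odd multiple of $x^{2^{a-2}}$, hence nonzero. Finally take the product with varieties given by Theorem \ref{B}(a) for the other Sylow subgroups.
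\end{proof}

\begin{lemma}\label{square}
Let $G=\ZZ/p^2$, with subgroup $C$ of order $p$. Consider the covering $f\colon M'=(S^1)_G/C\to M=(S^1)_G/G$. Then $(\chi-1)^2=0$ in $K(M)$, and $x=f_*b$ for some $b\in H^2(M',\ZZ)$.
\end{lemma}

\begin{proof}
In the notation of Section 3, the submersion $P\mapsto\prod_{\omega\in\mu_p}P(\omega)$ from $(S^1)_G$ to $S^1$ is equivariant, if $G$ acts on $S^1$ through $\chi^p$. So $M$ fibres over a circle, and $M'$ is the pull-back of the connected $p$-fold covering of that circle. Each fibre lifts to $M'$, and so does its complement. On $M'$ the bundle $\chi$ is trivial.

Two such complements cover $M$, whence $(\chi-1)^2=0$. Since $x$ vanishes on the complement of a fibre, it is the Gysin image of a class on that fibre. The inclusion of the fibre factors through $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(d)}]
Let $G=\ZZ/25$ and $E_\tau=\CC/(\ZZ+\ZZ\tau)$, with $\mu_5$ embedded by $e^{2\pi i/5}\mapsto1/5$. Put $T_\tau=T_{E_\tau}\cong E_\tau^5$. Take the CM type
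$$\Phi=\{1,3,4,7,8,9,12,14,19,23\},$$
and set $X_\tau=(T_\tau\times B_\Phi)/G$. This is a BdF variety of dimension $15$, and it maps to $T_\tau/G$ with a section.

Its tangent representation is $W_\Phi\oplus\bigoplus_{i=0}^4\chi^{5i}$. The exponents add up to $150$, so the canonical bundle is trivial. Lemmas \ref{univ} and \ref{square} give $\chi^j-1=j(\chi-1)$ in $K(X_\tau)$ for all $j$. Hence $[\Theta_{X_\tau}]-15=\chi^{150}-1=0$, and $\Theta_{X_\tau}$ is topologically trivial.

By Corollary \ref{chowcyc}, $5x^2=0$ in the Chow ring. Modulo $5$, the total Chern class is
$$(1+x)(1+2x)^2(1+3x)^3(1+4x)^4\equiv1+3x^3+\cdots.$$
So $X_\tau$ is Chern trivial if and only if $x^3=0$ in $\CH^3(T_\tau/G)$. If $j(\tau)$ is transcendental, then $x^3$ has order $5$ by Corollary \ref{chowcyc}, and $c_3(X_\tau)\neq0$.

Suppose instead that $\operatorname{Re}\tau$ and $|\tau|^2$ lie in $25\ZZ_{(5)}$. Such $\tau$ are dense, and $\tau=5i$ is one of them. Write the coordinates of $T_\tau$ as $z_l=u_l+\tau v_l$, with $u_l,v_l$ real. The $u_l$ define a $G$-map $T_\tau\to(S^1)_G$.

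Let $f\colon T_\tau/C\to T_\tau/G$ be the covering. By Lemma \ref{square}, $x=f_*b$ in cohomology, where
$$b=\sum b_{ln}\,du_l\wedge du_n\qquad(b_{ln}\in\ZZ)$$
is an integral class on the Abelian variety $T_\tau/C$. The class $b'=\sum b_{ln}\operatorname{Re}(dz_l\wedge d\bar z_n)$ has type $(1,1)$, and
$$b'-b=\sum b_{ln}\big(\operatorname{Re}\tau\,(du_l\wedge dv_n+dv_l\wedge du_n)+|\tau|^2\,dv_l\wedge dv_n\big).$$
The classes $5du_l$ and $dv_l$ are integral on $T_\tau/C$. Hence, for a suitable integer $N\equiv1\pmod5$, the class $Nb'$ is integral and congruent to $b$ modulo $5$. By the Lefschetz $(1,1)$ theorem it is the class of a divisor $D'$.

The cohomology class of $x-f_*D'$ is $5$ times an integral class, necessarily of type $(1,1)$. As $\Pic^0$ is divisible, we get $x=f_*D'+5D$ in $\Pic(T_\tau/G)$ for some divisor $D$. Therefore
$$x^3=f_*(D'\cdot f^*x^2)+5x^2\cdot D.$$
Both terms vanish, by Corollary \ref{chowcyc} applied to $C$ and to $G$.
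\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(e)}]
Start with $G_0=\ZZ/4$ acting on $T_E$. By Theorem \ref{integral}, $x$ has order $2$ in cohomology, so $2x\in\Pic^0(T_E/G_0)$. By Corollary \ref{chowcyc}, $x^2=0$ in the Chow ring.

Let $G=G_0^3$ act on $T_E^3$, and put $w=(\chi_1-1)(\chi_2-1)(\chi_3-1)$. It is admissible, since every character of $G$ defines an action on $\CC/\ZZ[i]$. As $x_i^2=0$, we have $c(w)=1+2x_1x_2x_3$ in the Chow ring, and this equals $1$ by \eqref{div}.

On the other hand, $M=(S^1)_{G_0}/G_0$ is a Klein bottle, on which $x\ne0$. So $K(M)=\ZZ\oplus\ZZ/2$, with torsion generated by $\chi-1$. By the K\"unneth theorem \cite{atiyah}, $K(M)^{\otimes3}$ injects into $K(M^3)$. Hence $w\neq0$ in $K(M^3)$, and by Lemma \ref{univ} also in $K(T_E^3/G)$. Lemma \ref{realize} gives the required variety.
\end{proof}

For noncyclic groups, Theorem \ref{chow} settles universal vanishing in the Chow ring. We do not have its counterpart in integral cohomology, and we leave the following open.

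\begin{question}
For an arbitrary finite group $G$, what is the kernel of $H^*(BG,\ZZ)\to H^*(Y/G,\ZZ)$? For which noncyclic groups of non-squarefree order do all hyperelliptic manifolds have topologically trivial tangent bundle?
\end{question}

\end{document}
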